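# Extending the HL-LHC reach for RPV Higgsinos to 1 TeV with leptonic top tags and top polarisation

Claude

*Autonomous unpublished manuscript*

**Abstract.** Higgsinos that decay promptly through the baryon number violating coupling $\lambda''_{323}$ are weakly constrained. The best high luminosity LHC projection known to us tags a hadronic top jet. It reaches 925 GeV for a perfectly known background, and less than 500 GeV for a 5% background uncertainty. We add two sources of information. First, we recover chargino–neutralino events whose only top quark decays leptonically, and show that their yields follow bin by bin from the published hadronic ones. Second, we calculate the polarisation of the signal top quark and build an asymmetry that is insensitive to the background normalisation. Together they raise the projected reach to about 985 GeV, or about 1.0 TeV with current $b$-tagging performance. For a 5% background uncertainty the reach becomes 620–670 GeV. The calculation is analytic and uses no new simulation. It is conditional on stated assumptions about the reconstruction and selection, and masses above 925 GeV involve a short extrapolation.

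## 1 Introduction

The Higgsino mass parameter $\mu$ enters the electroweak scale at tree level, so Higgsinos below a TeV are a central target for the high luminosity LHC (HL-LHC). They are especially hard to find when R-parity violation (RPV) [1] lets them decay into quarks. Under minimal flavour violation the largest RPV coupling is $\lambda''_{323}$ [2], and the resulting final states resemble $t\bar t$ production with extra jets.

ATLAS has excluded such Higgsinos up to 320 GeV [3]. Baruah, Choudhury, Ghosh, Mondal and Sahu [4] combined a hadronic top tagger with a boosted decision tree (BDT). They projected a reach of 925 GeV with 3000 fb$^{-1}$ at 14 TeV, in the absence of background uncertainties. With a 5% uncertainty, their significance is below the exclusion threshold already at 500 GeV. Later studies have surveyed the present coverage of UDD couplings [5] and treated winos with couplings that do not involve the top quark [6]. We know of no stronger projection for prompt Higgsino decays through $\lambda''_{323}$.

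Both signal regions of Ref. [4] require a hadronic top. Chargino–neutralino production supplies roughly three quarters of the signal cross-section [3] and contains only one top, so it is lost whenever that top decays leptonically. In addition, the BDT does not use the decay angles inside the top jet, which carry the top spin. In this work we quantify the gain from both.

The tools we use are known. The one-lepton final state was studied in Ref. [3], without a boosted top tag, and leptonic top taggers were developed in Refs. [7, 8]. Exchanging one decay of a narrow resonance for another is the idea behind embedding [9]. Top polarisation as a probe of supersymmetric couplings was discussed in Ref. [10], and the spin analysers are those of Refs. [11, 12]. The cancellation of parent spin effects in Majorana decays is also familiar [13]. Our contribution is the transfer of the BDT yields to the missing channel, the bounds on its acceptance and on the signal polarisation, and the resulting projection.

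Section 2 defines the model and gives the top polarisation. Section 3 states our assumptions and constructs the new signal region. Section 4 presents the results, and we conclude in Section 5. The longer derivations and the numerical inputs are in the appendices.

## 2 Model definition

We use the simplified model of Ref. [4]. The RPV superpotential is

$$W=\tfrac12\lambda''_{ijk}\,u^c_i d^c_j d^c_k , \tag{2.1}$$

with only $\lambda''_{323}=-\lambda''_{332}$ non-zero. The Higgsinos have a common mass $M$, and all other superpartners lie at 10 TeV. The production channels are $\tilde\chi^\pm_1\tilde\chi^0_{1,2}$ and $\tilde\chi^0_1\tilde\chi^0_2$, followed by the prompt decays $\tilde\chi^0_{1,2}\to tbs$ and $\tilde\chi^\pm_1\to bbs$.

The neutralino splitting, about $m_Z^2/(10\text{ TeV})\simeq0.8$ GeV, far exceeds the widths, which are at most of order keV. The two neutralinos therefore decay as separate Majorana particles.

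For the polarisation only, we assume $\tan\beta\lesssim10$ and keep just the exchange of $\tilde t_R$. The rate through sbottom exchange is smaller by $(m_b\tan\beta/m_t)^2$, a few per cent at most.

Work in the top rest frame, and let $\hat n$ be the direction of a spin analyser. Appendix A shows that, at tree level and summed over $t$ and $\bar t$,

$$\frac{dN}{d\Omega}\propto1+\kappa\,\vec P\cdot\hat n,\qquad \vec P=\frac{\vec p_\chi}{E_\chi}. \tag{2.2}$$

Here $p_\chi$ is the momentum of the parent neutralino. The analysing power is $\kappa=1$ for the charged lepton [11] and $\kappa=\kappa_h=0.64$ for the optimal hadronic direction [12]. Machine learning can improve the latter [14], but we do not rely on this. Equation (2.2) holds at every point of phase space, whatever the spin state of the neutralino.

A top with $P_T>300$ GeV has energy above $2m_t$. Fix any such top energy and any neutralino energy. For $M\le1.1$ TeV, Appendix B shows that

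$$\langle|\vec P|\rangle\ge\min\{P_0(M),\,0.78\},\qquad P_0=\frac{3\gamma_0\,[\gamma_0u_0-\ln(M/m_t)]-2u_0^3}{(\gamma_0-1)^2(\gamma_0+2)}, \tag{2.3}$$

where $\gamma_0=(M^2+m_t^2)/(2Mm_t)$ and $u_0=\sqrt{\gamma_0^2-1}$. The function $P_0$ increases with $M$. For $m_t=173$ GeV it equals 0.523, 0.651 and 0.739 at $M=500$, 700 and 925 GeV.

## 3 Collider Analysis

### 3.1 Inputs and Object Reconstruction

We take the object definitions, BDTs and simulated yields from Ref. [4]. We therefore inherit its simplifications. In particular, pile-up is neglected, and QCD multijet and $W$+jets production are not among its listed backgrounds.

The one new object is a leptonic top, $t\to b\ell\nu$ with $\ell=e,\mu$. Its momentum is reconstructed from the visible decay products, the missing transverse momentum, and the $W$ and top mass constraints. As for hadronic tops, we require $P_T>300$ GeV and remove small jets within $\Delta R=1.2$ of it.

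Let $x$ denote an event with the decay of the tagged top omitted. It comprises the top momentum and all other objects with their tags, but not the top charge. We make four assumptions.

- **A1 (genuine tops).** The narrow width approximation applies. In events with three further $b$-tags, false top tags and second top tags are negligible.
- **A2 (efficiencies).** The hadronic tagging efficiency $\epsilon_h(x)$ does not depend on the analyser direction and is at most 0.56, the value quoted in Ref. [4] for $P_T=500$–700 GeV. The leptonic efficiency may depend arbitrarily on the decay angles. Its average for an unpolarised top is at least $\epsilon$.
- **A3 (resolution).** At given $x$, the reconstructed BDT inputs do not depend on how the tagged top decays.
- **A4 (polarisation).** In each BDT bin, the mean signal polarisation $\bar P$ along the reconstructed axis is at least $P_0(M)$. Transverse components average out, and the analysing powers have their tree-level values. The background polarisation is zero, with absolute uncertainty $\delta_P$.

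We take $\epsilon=0.9$ and vary it below. Mini-isolation retains 80–90% of boosted muonic tops [7]. In fast simulation, the Particle Transformer retains 99.5% of contained $t\to b\ell\nu$ jets with $P_T=0.5$–1 TeV, at a QCD rejection above $10^4$ [8].

Assumption A3 is least accurate for the missing momentum, most of which is now assigned to the neutrino. We test the dependence on A1 and A3 by doubling the background in the new region.

Assumption A4 enters only the polarisation term. For the true neutralino axis, Eq. (2.3) proves its signal part for any selection on the top and neutralino energies. Extending this to the BDT, which also uses angles, is an assumption. Tops produced by tree-level QCD are unpolarised. However, electroweak effects and cuts on the decay products of the second top can polarise the selected background, which is why we include $\delta_P$. A small known background polarisation would be subtracted from $\bar P$ in the asymmetry.

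### 3.2 Event Selection

The regions of Ref. [4] are

- **SR1:** $(N_{top}\ge1)\cap(N_{bjet}\ge3)\cap(N_{light}\ge2)\cap(N_{lep}=0)$,
- **SR2:** $(N_{top}\ge1)\cap(N_{bjet}\ge1)\cap(N_{light}\ge2)\cap(N_{lep}=1)$,

where $N_{top}$ counts hadronic tags. We add

- **SR3:** one leptonic top, no further lepton, and $(N_{top}=0)\cap(N_{bjet}\ge3)\cap(N_{light}\ge2)$.

The condition $N_{top}=0$ makes SR3 disjoint from the other two. We apply the SR1 BDT to it without retraining, with the leptonic top in place of the hadronic one.

Let $d\nu(x)$ be the expected distribution of SR1 events for any signal or background process. By A1,

$$d\nu(x)=\mathcal L\,B_h\,\epsilon_h(x)\,d\sigma(x).$$

The same production cross-section $d\sigma(x)$ feeds SR3. Let $P(x)$ be the top polarisation, $c$ the cosine of the lepton angle to the polarisation axis, and $a(x,c)\in[0,1]$ the leptonic acceptance. Then

$$d\nu_3=\mathcal L\,B_\ell\,a(x,c)\,[1+P(x)c]\,\frac{dc}{2}\,d\sigma(x).$$

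The branching ratios are $B_h=0.674$ and $B_\ell=0.2134$ [15].

Discarding events at random cannot improve the attainable sensitivity. For a lower bound we may therefore scale $a$ down until $\int a\,dc/2=\epsilon$ for every $x$, and then keep each event with probability $\epsilon_h(x)/0.56$. This gives

$$d\nu_3=\rho_0\,a(x,c)\,[1+P(x)c]\,\frac{dc}{2}\,d\nu(x),\qquad \rho_0=\frac{B_\ell}{0.56\,B_h}=0.565 . \tag{3.1}$$

The production cross-section has cancelled. We need neither the composition of the background nor the form of the BDT, since by A3 the score depends only on $x$.

The shape of $a$ is unknown, but two inequalities hold for every shape:

$$\Big|\int a\,c\,\frac{dc}{2}\Big|\le\epsilon(1-\epsilon),\qquad v(x)\equiv\int a\,(c-\bar c)^2\,\frac{dc}{2}\ge\frac{\epsilon^3}{3}. \tag{3.2}$$

Here $\bar c(x)=\epsilon^{-1}\int a\,c\,dc/2$. Both follow from $0\le a\le1$ and $\int a\,dc=2\epsilon$. The first integral is extremal when $a=1$ on an interval of length $2\epsilon$ at one end of $[-1,1]$. The second is no smaller than its value for $a=1$ on an interval of that length centred on $\bar c$.

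Let $s_k$ and $b_k$ be the SR1 yields in BDT bin $k$. Since $|P|\le1$, Eqs. (3.1) and (3.2) give the SR3 yields

$$s^{(3)}_k\ge\rho_0\epsilon^2s_k,\qquad b^{(3)}_k=\rho_0\epsilon\,b_k , \tag{3.3}$$

for an unpolarised background. The extra factor of $\epsilon$ in the signal covers the worst case, in which the tagger loses precisely the lepton directions that the signal favours.

## 4 Results

We work in the Gaussian limit and to leading order in $s/b$. A sum of event weights $w$ then has signal mean $\int w\,d\nu_s$ and statistical variance $\int w^2d\nu_b$. This approximation reproduces all eight combined significances tabulated in Ref. [4] to within 2% (Appendix D).

As in that work, each BDT bin has an independent fractional normalisation uncertainty $\delta$, and the exclusion threshold is $Z=1.645$. We take corresponding bins of SR1 and SR3 to share the same nuisance parameters. The new region therefore earns nothing from merely averaging systematic errors.

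Define

$$\rho=\rho_0\epsilon^3=0.412,\qquad A=\frac{\kappa_h^2+\rho}{3}=0.274,\qquad \lambda=\frac{(1+\rho_0\epsilon^2)^2}{1+\rho}=1.505 .$$

In each bin we form two statistics. The first is the weighted count $N=N_{\rm SR1}+\epsilon N_{\rm SR3}$. By Eq. (3.3), its signal mean is at least $(1+\rho)s_k$, and its total variance is

$$(1+\rho)b_k+\delta^2(1+\rho_0\epsilon^2)^2b_k^2 .$$

The second is the asymmetry

$$T=\kappa_h\sum_{\rm SR1}c\;+\;\sum_{\rm SR3}\frac{\epsilon^3}{3v(x)}\,[c-\bar c(x)], \tag{4.1}$$

where $c$ in SR1 refers to the hadronic analyser. It has four properties.

1. Its mean vanishes at every $x$ for unpolarised tops. It is therefore uncorrelated with $N$, and its mean is unaffected by errors in the background rate or production kinematics.
2. Its signal mean is $A\bar Ps_k$. This follows from Eqs. (2.2) and (3.1), using $\int a\,c\,(c-\bar c)\,dc/2=v$.
3. Its statistical variance is $\kappa_h^2b_k/3+\rho_0\int\epsilon^6/(9v)\,d\nu_b$. By Eq. (3.2), this is at most $Ab_k$.
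4. A background polarisation $\delta_P$ shifts it by $A\delta_Pb_k$, by the same calculation as in item 2.

Such a polarisation also changes $N$, by a fraction below $0.04\,\delta_P$. We neglect this, since we only consider $\delta_P\le\delta$.

The best linear combination of uncorrelated statistics adds their significances in quadrature. Leaving SR2 unchanged, we obtain our main result:

$$Z^2\ \ge\ Z^2_{\rm SR2}+\sum_{k\in\rm SR1}\frac{s_k^2}{b_k}\left[\frac{1+\rho}{1+\lambda\delta^2b_k}+\frac{A\,P_0^2}{1+A\delta_P^2b_k}\right]. \tag{4.2}$$

For the analysis of Ref. [4], the bracket is $1/(1+\delta^2b_k)$.

### 4.1 Reach without background uncertainties

For $\delta=\delta_P=0$, the bracket is the same in every bin. The SR1 contribution to $Z^2$ is multiplied by at least

$$R=g\,(1+\rho+AP_0^2). \tag{4.3}$$

Here $g=1$ for the $b$-tagger of Ref. [4], and $g=1.20$ for the updated tagger modelled in Appendix C. Because $R$ does not depend on the yields, it also applies at masses where they are not tabulated. We use $P_0=0.739$ for $M\ge925$ GeV.

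SR2 supplies 4.8% of $Z^2$ at 500 GeV and 3.0% at 700 GeV. We take its share to be 5% at higher masses. The significance at 925 GeV then rises from 1.645 to 2.04 for $g=1$, and to 2.23 for $g=1.20$.

To convert this gain into a mass we must extrapolate. Reference [4] finds $Z=7.63$, 3.77 and 1.645 at 500, 700 and 925 GeV. These follow $Z\propto e^{-M/\Lambda}$, with $\Lambda=284$ GeV on the first interval and 271 GeV on the second. We continue the curve with $\Lambda=270$ GeV, so that

$$M_{\rm reach}=925\text{ GeV}+\frac{\Lambda}{2}\ln(0.05+0.95R). \tag{4.4}$$

As a pessimistic alternative, we let $Z$ fall as fast as the 13 TeV production cross-section, which drops from about 1.8 fb at 900 GeV to 0.97 fb at 1 TeV [16]. This corresponds to $\Lambda=160$ GeV and allows no benefit from the harder kinematics of a heavier signal.

| Analysis | $R$ | Reach, $\Lambda=270$ GeV | Reach, $\Lambda=160$ GeV |
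|---|---|---|---|
| Ref. [4] | 1 | 925 | 925 |
| Adding SR3 | 1.41 | 970 | 950 |
| Adding SR3 and polarisation | 1.56 | 985 | 960 |
| **Adding both, with updated $b$-tagging** | **1.88** | **1005** | **975** |
| Variation: $\epsilon=0.995$ | 2.08 | 1020 | 980 |
| Variation: $\epsilon=0.8$ | 1.70 | 995 | 965 |
| Variation: SR3 background doubled, polarisation unused | 1.45 | 975 | 955 |

*Table 1. Projected 95% C.L. reach in GeV, rounded to 5 GeV, for 3000 fb$^{-1}$ at 14 TeV. The variations are applied to the bold row.*

The largest single gain comes from SR3, and every variation remains above 925 GeV. Whether the reach passes 1 TeV or stops slightly short of it depends on the extrapolation and on $\epsilon$.

### 4.2 Reach with background uncertainties

At 500 and 700 GeV the published yields let us evaluate Eq. (4.2) directly. Table 2 gives the result with the original $b$-tagger.

| $M$ (GeV) | Analysis | $\delta=0$ | 1% | 3% | 5% | $\delta\to\infty$ |
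|---|---|---|---|---|---|---|
| 500 | Ref. [4], recomputed | 7.75 | 4.06 | 2.20 | 1.56 | 0 |
| 500 | This work, $\delta_P=0$ | 9.37 | 4.78 | 3.10 | 2.60 | 2.07 |
| 500 | This work, $\delta_P=0.01$ | – | 4.56 | 2.74 | 2.17 | 1.49 |
| 700 | Ref. [4], recomputed | 3.82 | 2.53 | 1.32 | 0.85 | 0 |
| 700 | This work, $\delta_P=0$ | 4.69 | 3.03 | 1.84 | 1.53 | 1.28 |
| 700 | This work, $\delta_P=0.01$ | – | 2.95 | 1.70 | 1.35 | 1.06 |

*Table 2. Expected exclusion significance.*

For $\delta=3\%$, the 700 GeV benchmark comes within reach. Interpolating $\ln Z$ linearly in $M$, the original analysis stops near 615 GeV.

For $\delta=5\%$, the same interpolation gives a reach of about 670 GeV for $\delta_P=0$ and 620 GeV for $\delta_P=0.01$. The original analysis does not reach 500 GeV.

At these values of $\delta$ the improvement comes almost entirely from the asymmetry, and so it depends on A4. It requires the background polarisation, including any apparent polarisation from mismodelled acceptance, to be known to about 0.01. Boosted $t\bar t$ events with fewer $b$-tags are a natural calibration sample, but we have not demonstrated that precision.

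## 5 Conclusion

We have extended the top-tagged search for Higgsinos decaying through $\lambda''_{323}$ in two ways. A leptonic top region recovers chargino–neutralino events that were previously rejected, with yields fixed by those of the hadronic region. The signal top is also strongly polarised, which provides sensitivity that survives any uncertainty in the background normalisation.

Under assumptions A1–A4, Eq. (4.2) bounds the combined significance from below. The projected reach moves from 925 GeV to about 985 GeV, and to about 1.0 TeV with updated $b$-tagging. With a 5% background uncertainty, it moves from below 500 GeV to 620–670 GeV. A detector simulation is still needed to validate the assumptions, particularly the leptonic top resolution and the polarisations after the BDT selection.

## A Top Polarisation

Exchange of $\tilde t_R$ factorises the decay amplitude into a $\chi t$ current and a $bs$ current. The squark propagator is constant, since $M\ll10$ TeV. The squared $bs$ current is proportional to $m_{bs}^2$.

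The Higgsino couples $\tilde t_R$ to the left-handed top, so the other current is $\bar u_tP_Ru_\chi$. Let $S$ and $s$ be the neutralino and top spin vectors. The spin projectors give

$$P_R\,u_\chi\bar u_\chi\,P_L=\tfrac12P_R\,\gamma\!\cdot\!(p_\chi+MS),\qquad P_L\,u_t\bar u_t\,P_R=\tfrac12P_L\,\gamma\!\cdot\!(p_t-m_ts).$$

Taking the trace, and interchanging $P_L$ and $P_R$ for the conjugate decay, we find

$$|\mathcal M_t|^2\propto m_{bs}^2\,(p_\chi+MS)\cdot(p_t-m_ts),$$

$$|\mathcal M_{\bar t}|^2\propto m_{bs}^2\,(p_\chi-MS)\cdot(p_t+m_ts).$$

The two constants of proportionality are equal because the neutralino is a Majorana particle.

In the top rest frame, the decay distribution is $1+\kappa\,\hat s\cdot\hat n$ for $t$ and $1-\kappa\,\hat s\cdot\hat n$ for $\bar t$ [11, 12]. Contracting with the expressions above gives

$$|\mathcal M_{t,\bar t}|^2\propto m_{bs}^2\,(p_\chi\pm MS)\cdot n,\qquad n^\mu=(1,-\kappa\hat n).$$

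All dependence on the production process and on the decay of the other Higgsino enters through an overall factor and $S$. In the narrow width approximation these are the same for the two decay channels. Hence $S$ cancels in the sum:

$$|\mathcal M_t|^2+|\mathcal M_{\bar t}|^2\propto m_{bs}^2\,(E_\chi+\kappa\,\vec p_\chi\cdot\hat n). \tag{A.1}$$

This is Eq. (2.2).

## B Kinematic Bound on the Polarisation

Put $\gamma=p_\chi\cdot p_t/(Mm_t)$. Then $|\vec P|=\sqrt{1-\gamma^{-2}}$ and $m_{bs}^2=2Mm_t(\gamma_0-\gamma)$. The two-body phase space of the massless $bs$ pair is constant, so Eq. (A.1) gives

$$d\Gamma\propto\gamma(\gamma_0-\gamma)\,\frac{d^3p_t}{E_t}.$$

Fix the Lorentz factors $\gamma_t\ge2$ and $\gamma_\chi$ of the top and the neutralino. The variable $\gamma$ is linear in the cosine of the angle between them. It therefore has density proportional to $\gamma(\gamma_0-\gamma)$ on $[\gamma_-,\min(\gamma_+,\gamma_0)]$, where

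$$\gamma_\pm=\gamma_t\gamma_\chi\pm\sqrt{(\gamma_t^2-1)(\gamma_\chi^2-1)},\qquad \gamma_+\gamma_-=\gamma_t^2+\gamma_\chi^2-1\ge4 .$$

**Case $\gamma_+\ge\gamma_0$.** Since $|\vec P|$ increases with $\gamma$, lowering the lower endpoint to 1 can only reduce its mean. Thus

$$\langle|\vec P|\rangle\ge\frac{\int_1^{\gamma_0}\sqrt{\gamma^2-1}\,(\gamma_0-\gamma)\,d\gamma}{\int_1^{\gamma_0}\gamma(\gamma_0-\gamma)\,d\gamma}=P_0 ,$$

where we used $\operatorname{arcosh}\gamma_0=\ln(M/m_t)$. Raising $\gamma_0$ extends the range and reweights it by an increasing function of $\gamma$, so $P_0$ increases with $M$.

**Case $\gamma_+<\gamma_0$.** For $M\le1.1$ TeV we have $\gamma_0^2<32/3$. Together with $\gamma_-\ge4/\gamma_+$, this gives $\gamma_+/\gamma_-<8/3$ and $\gamma^{-2}<2/3$.

Let $E$ denote the average over $[\gamma_-,\gamma_+]$ with weight $\gamma_0-\gamma$. This weight is a positive constant plus the triangular weight $\gamma_+-\gamma$, so $E[\gamma]\ge(2\gamma_-+\gamma_+)/3$. Convexity gives $1/\gamma\le(\gamma_++\gamma_--\gamma)/(\gamma_+\gamma_-)$. Therefore

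$$\langle\gamma^{-2}\rangle=\frac{E[1/\gamma]}{E[\gamma]}\le\frac{1}{\gamma_+\gamma_-}\,\frac{\gamma_-+2\gamma_+}{2\gamma_-+\gamma_+}\le\frac14\cdot\frac{19}{14}.$$

By concavity, $\sqrt{1-z}\ge1-0.634z$ on $[0,2/3]$. Hence $\langle|\vec P|\rangle>0.78$, which completes the proof of Eq. (2.3).

Reconstructing the neutralino axis requires a jet assignment, such as that of Ref. [4]. This can be avoided by using the direction $\hat a$ of the total Higgsino-pair momentum in the top rest frame. Define $\gamma_t$ and $\gamma_\chi$ in the pair rest frame. Evaluating $\gamma_\chi$ as a scalar product of four-velocities gives

$$\vec P\cdot\hat a=\frac{\gamma_t-\gamma_\chi/\gamma}{\sqrt{\gamma_t^2-1}},$$

with $\langle1/\gamma\rangle=3/(2\gamma_-+\gamma_0)$ in the first case above. For $M=925$ GeV and $\gamma_\chi=1.5$, the mean projection is 0.62, 0.77 and 0.84 at $\gamma_t=2$, 3 and 4. These values are comparable to $P_0$. They illustrate A4 but do not prove it.

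## C Updated $b$-tagging

Reference [4] uses the default ATLAS card of Delphes [17], which describes an early Run 2 working point of about 70% efficiency. At $P_T=100$ GeV its light and charm mistag rates are about 0.27% and 14%.

At 77% efficiency, the DL1r tagger has light and charm rejections of 170 and 5 in simulated $t\bar t$ events [18]. In simulation, GN2 improves on the successor of DL1r by factors of about two and three [19]. This corresponds to mistag rates of roughly 0.3% and 7%. We model it by multiplying all three tagging probabilities of the card by $r=77/70=1.1$, keeping their $P_T$ dependence.

Delphes tags each jet independently, with some probability $p_j$. The probability of a given pattern with $n\ge3$ tags is therefore multiplied by

$$r^nU,\qquad U=\prod_{j\ \rm untagged}\frac{1-rp_j}{1-p_j}\le1 .$$

The BDT score of that pattern is unchanged. If we keep such events with probability $r^{3-n}$, the background in each bin is at most $r^3b_k$ and the signal is $r^3\langle U\rangle s_k$. Hence $g\ge r^3\langle U\rangle^2$.

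Each factor in $U$ is at least about 0.73 for a $b$ jet, 0.98 for a charm jet and 0.999 for a light jet. The Higgsino decays supply only three $b$ quarks outside the tagged top, so selected signal events seldom contain an untagged $b$ jet. We assume $\langle U\rangle\ge0.95$. This allows one such jet in a tenth of the events and an untagged charm jet in all of them, and gives $g\ge1.20$.

## D Sample yields for signal and background

Table 3 lists the inputs. We omit the lowest BDT bin of each region, which contributes less than $10^{-3}$ to $Z^2$.

| Region and BDT bin | $s$ (500) | $b$ (500) | $s^2/b$ | $s$ (700) | $b$ (700) | $s^2/b$ |
|---|---|---|---|---|---|---|
| SR1 $(-0.5,0)$ | 726.06 | 246755 | 2.136 | 152.60 | 215384 | 0.108 |
| SR1 $(0,0.2)$ | 1156.60 | 86612 | 15.445 | 283.83 | 61567 | 1.308 |
| SR1 $(0.2,0.4)$ | 977.37 | 28211 | 33.861 | 453.36 | 30999 | 6.630 |
| SR1 $(0.4,1)$ | 69.27 | 842.8 | 5.693 | 145.36 | 3471.8 | 6.086 |
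| SR2 $(-0.5,0)$ | 332.60 | 1134028 | 0.098 | 60.74 | 901848 | 0.004 |
| SR2 $(0,0.2)$ | 499.48 | 184593 | 1.352 | 110.39 | 165748 | 0.074 |
| SR2 $(0.2,1)$ | 125.94 | 11303 | 1.403 | 112.61 | 35948 | 0.353 |

*Table 3. Yields at 3000 fb$^{-1}$ for $M=500$ and 700 GeV, from Table 3 of Ref. [4].*

For $\delta=0$, 1%, 3% and 5%, Ref. [4] quotes $Z=7.63$, 4.05, 2.21, 1.57 at 500 GeV and $Z=3.77$, 2.52, 1.33, 0.86 at 700 GeV. These agree with the recomputed rows of Table 2 to within 2%.

The separate terms of Eq. (4.2) are given in Table 4.

| Contribution to $Z^2$ | 500 GeV | 700 GeV |
|---|---|---|
| Counting, $\delta=0$, 1%, 3%, 5% | 80.68, 17.88, 5.17, 2.44 | 19.96, 7.48, 1.75, 0.70 |
| SR2, $\delta=0$, 1%, 3%, 5% | 2.85, 0.73, 0.13, 0.05 | 0.43, 0.08, 0.01, 0.00 |
| Asymmetry, $\delta_P=0$, 0.01 | 4.28, 2.21 | 1.64, 1.12 |

*Table 4. Contributions to the significances in Table 2.*
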